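\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{\boldmath A universal radiative mass gap in an extradimensional SUSY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the five-dimensional Wess-Zumino model on $S^1/Z_2$ with an
arbitrary polynomial bulk superpotential. Only two families of interactions can have
a stable vacuum with broken supersymmetry. The quartic operator proposed earlier for
this purpose is in neither, and the mass gap it generates is zero. We then show that
a superpotential linear in the even superfield, with a source on one boundary, breaks
supersymmetry spontaneously and gives the zero mode a finite one-loop mass. For a
massless bulk and large radius, $\delta m_0^2=C(g_4/R)^2$, where $g_4$ is the
four-dimensional Yukawa coupling. The number $C$ is independent of the cutoff, of the
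source and of all higher terms in the superpotential. We express it through an
explicit spectral problem and prove that $1.7\times10^{-3}<C<2.3\times10^{-3}$.}

\begin{document}
\maketitle

\section{Introduction}

No superpartner has been seen at the LHC. Supersymmetry (SUSY) remains attractive
because of the hierarchy problem, gauge unification and string theory \cite{Martin},
but any realistic version of it has to explain the gap between particles and their
partners. A compact dimension of radius $R$ offers a scale for this gap, and locality
along it can protect the gap from the cutoff.

The best known realization is the Scherk-Schwarz mechanism \cite{SS}, reviewed
recently in \cite{Benakli}. It gives finite one-loop masses of order $1/R$
\cite{ADPQ,DPQ}, but the twist is an input, and supergravity is needed to regard the
breaking as spontaneous. A large $F$-term on a brane also leads to masses that depend
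only on $R$ \cite{AHNSW}, and there the $F$-term is the input. Spontaneous breaking
within global SUSY can be obtained from boundary conditions that conflict with the
$F$-term equations \cite{MP,AHSW,STT}. The closest model to ours is that of reference
\cite{Blechman}, where a free massive hypermultiplet is sourced at one end of the
orbifold. Its $F$-term is proportional to the source, and the zero mode gets its mass
from supergravity.

Garc\'ia-Aguilar and P\'erez-Lorenzana \cite{GP} proposed that a supersymmetric bulk
interaction could do the whole job. In their picture the Kaluza-Klein (KK) modes feel
the breaking at tree level and pass it to the zero mode through loops. For a quartic
superpotential with coupling $g$ they obtained the cutoff independent value
$\delta m_0^2=99\,g^2/(1600\pi^4R^2)$. We will see that this operator in fact leaves
SUSY unbroken. The purpose of this paper is to determine which interactions can
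realize their picture, and to show that a law of this form then holds in a strong
sense.

Let $X$ and $Y$ be the even and odd superfields of a hypermultiplet, and let a brane
source fix $Y=-v$ at one boundary. Take the bulk superpotential $XP(Y)$, where $P$ is
any real even polynomial such that
\begin{equation}
P(Y)=hY^2+O(Y^4),\qquad h>0,\qquad P(Y)>0\quad\text{for }0<Y\le v .
\label{class}
\end{equation}
We show that SUSY is spontaneously broken. As $R\to\infty$ with $P$ and $v$ fixed, the
classical vacuum energy and the one-loop mass of the zero mode scalar are
\begin{equation}
V_0=\frac{\varpi^4}{12\pi^4g_4^2R^4}\,[1+o(1)],\qquad
\delta m_0^2=C\left(\frac{g_4}{R}\right)^2[1+o(1)],
\label{main}
\end{equation}
while the zero mode fermion stays massless. Here $g_4=h/\sqrt{\pi R}$,
$\varpi=2.62206\ldots$ is the lemniscate constant, and $C$ is a pure number. Thus the
order parameter itself, and not only the spectrum, is fixed by the radius and the
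Yukawa coupling. The source and the higher couplings in $P$ drop out, and there is no
twist or spurion to adjust. In the usual language, the profile of $Y$ is the hidden
sector, the KK modes are the messengers and the zero mode is the visible sector.

Section~\ref{s:model} defines the model. In section~\ref{s:super} we classify the
superpotentials and construct the vacuum, in which the KK multiplets are split and the
zero mode multiplet is not. In section~\ref{s:break} we compute the radiative
correction and obtain \eqref{main}. Section~\ref{s:sum} contains our conclusions, and
three appendices supply the remaining calculations.

\section{The model}\label{s:model}

We work on the interval $0\le y\le L=\pi R$, with $R$ fixed, and use four-dimensional
$N=1$ superfields \cite{AGW}. The Lagrangian is
\begin{equation}
\mathcal L=\int_0^L\!dy\,\big(X^\dagger X+Y^\dagger Y\big)\big|_D
+\big(\mathcal W|_F+h.c.\big),\qquad
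\mathcal W=\int_0^L\!dy\,\big[X\partial_yY-W(X,Y)\big].
\label{lag}
\end{equation}
Orbifold parity requires the polynomial $W$ to be even in $Y$. Like the quartic
operator of \cite{GP}, a general $W$ preserves four-dimensional Poincar\'e invariance
and $N=1$ SUSY, but not five-dimensional Lorentz invariance.

An odd field vanishes at the fixed points. A brane superpotential $vX(0)$ makes it
jump at $y=0$ \cite{AHSW,Blechman}, which amounts to imposing
\begin{equation}
Y(0)=-v,\qquad Y(L)=0 .
\label{bc}
\end{equation}
The setting of \cite{GP} is $v=0$. The even field is varied freely at both ends.

From now on $\Phi=(X,Y)$ also denotes the scalar components. Eliminating the auxiliary
fields gives the energy
\begin{equation}
V=\int_0^L\!dy\,\big(|F_X|^2+|F_Y|^2\big),\qquad
F_X=\partial_yY-W_X,\qquad F_Y=-\partial_yX-W_Y,
\label{V}
\end{equation}
where subscripts on $W$ are derivatives. We write $\mathbf F=(F_X,F_Y)$ and let
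$\langle\cdot,\cdot\rangle$ be the bilinear pairing given by integration over $y$. The
variation of $\mathcal W$ is then $\langle\delta\Phi,\mathbf F\rangle$. By a stable
vacuum we mean a local minimum of $V$ among fields that obey \eqref{bc} and have
square integrable derivatives. It breaks SUSY if $V>0$.

\section{Effective superpotential}\label{s:super}

Consider first the operator of \cite{GP}, $W=\lambda(X^2+Y^2)^2$ with $v=0$. The
configuration $\Phi=0$ has $V=0$, and \eqref{lag} is a superspace action. By the
non-renormalization theorem \cite{GSR}, the zero mode remains massless and
$\delta m_0^2=0$ to all orders. Appendix~\ref{a:quartic} shows that the term identified
in \cite{GP} as the source of the breaking is the $F$-term of a higher KK mode. There
might still be a metastable vacuum elsewhere in field space. We settle this for every
$W$ of degree $d\ge3$ at once.

Let $\Phi$ be a stable vacuum with $V>0$, and set
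$\psi=(\alpha,\beta)=\overline{\mathbf F}$. Stationarity of $V$ gives
\begin{equation}
\partial_y\alpha=-W_{XY}\alpha-W_{YY}\beta,\qquad
\partial_y\beta=W_{XX}\alpha+W_{XY}\beta,\qquad \beta(0)=\beta(L)=0 .
\label{gold}
\end{equation}
So $\psi$ is an allowed variation, and $\mathbf F$ does not change along it to first
order. Being a nonzero solution of a linear system, $\psi$ vanishes nowhere.

In four dimensions such a direction is exactly flat \cite{Ray,KS}, and the argument
carries over as follows. Suppose that
$\mathbf F(\Phi+u\psi)=\mathbf F(\Phi)+u^jE+O(u^{j+1})$ with $E\neq0$ and $j\ge2$.
Choose an allowed variation $\chi$ with $\langle\chi,E\rangle=1$. Under
$\delta\Phi=u\psi+s\chi$ the energy changes by
$\Delta V=2\re\langle\psi,\Delta\mathbf F\rangle+\|\Delta\mathbf F\|^2$. Since
$\langle\psi,\mathbf F(\Phi+\delta\Phi)\rangle=\partial_u\mathcal W(\Phi+\delta\Phi)$,
expanding in $s$ gives
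\begin{equation}
\Delta V=2\re\big[\omega(u)+j\,s\,u^{j-1}\big]
+O\big(|s|^2+|s||u|^j+|u|^{2j}\big),
\end{equation}
where $\omega$ is a polynomial with $\omega(0)=0$. At $s=0$, stability for all phases
of $u$ forces $\omega=O(u^{2j})$. Now take $u>0$ and $s=-\varepsilon u^{j-1}$. Then
$\Delta V=[-2j\varepsilon+O(\varepsilon^2)]u^{2j-2}+O(u^{2j-1})$, which is negative
for small $\varepsilon$ and $u$. This contradiction shows that
$\mathbf F(\Phi+u\psi)$ is independent of $u$.

The extra dimension makes this condition very restrictive. By \eqref{V}, the gradient
$\nabla W(\Phi(y)+u\psi(y))$ must be at most linear in $u$ for every $y$. If $W_d$ is
the part of $W$ of highest degree, the coefficient of $u^{d-1}$ gives
$\nabla W_d(\psi(y))=0$, and hence $W_d(\psi(y))=0$. A nonzero binary form vanishes on
finitely many lines. Since $\psi$ is continuous and nowhere zero, it stays on one of
them, and $\beta(0)=0$ then implies $\beta\equiv0$.

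With $\psi$ along the $X$ axis, linearity in $u$ says that, on each line $Y=Y(y)$,
$W_{XX}$ is independent of $X$ and $W_{XXY}$ vanishes. The second equation in
\eqref{gold} sets the constant value of $W_{XX}$ to zero. If $Y(y)$ takes infinitely
many values, the polynomial $W_{XX}$ vanishes identically. Otherwise $Y\equiv0$ by
\eqref{bc}, and $W(X,0)$ is at most linear. We conclude that, \emph{for any $R$ and
$v$, a stable vacuum with broken SUSY can exist only if, up to a constant,}
\begin{equation}
\begin{aligned}
\text{(i)}\quad&W=XP(Y)+U(Y),\qquad\text{or}\\
\text{(ii)}\quad&W=P_0X+\tfrac12M(X)Y^2+O(Y^4),\qquad
P_0\ne0,\quad v=0,\quad Y\equiv0 .
\end{aligned}
\label{types}
\end{equation}
The quartic operator is of neither type, so it has no such vacuum, even with a source.

We will find in the next section that type (ii) has a cutoff independent one-loop
potential only when it agrees with type (i) through order $Y^2$. We therefore take
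$W=XP(Y)$, with real coefficients. This is the general form allowed by an $R$-symmetry
under which $X$ has charge 2 and $Y$ is neutral. For real $Y$, write
$F=\partial_yY-P(Y)$. Equations \eqref{gold} with $\beta=0$, together with $F_Y=0$,
become
\begin{equation}
\partial_yF=-P'(Y)F,\qquad X=zF(y),\qquad z\in\mathbb C .
\label{eom}
\end{equation}
The first is equivalent to $\partial_y^2Y=PP'$. The energy $V_0=\int F^2dy$ does not
depend on $z$, and the canonically normalized zero mode scalar is $A_0=z\sqrt{V_0}$.
Its partner is the goldstino, so the zero mode multiplet is degenerate at tree level.

To find the KK spectrum, define
\begin{equation}
D=\partial_y-P'(Y),\qquad D^T=-\partial_y-P'(Y),\qquad H=D^TD,\qquad B=P''(Y)F ,
\end{equation}
with Dirichlet conditions for $H$. The $R$-symmetry lets us take $z$ real. For
fluctuations $\xi$ of $X$ and $\eta$ of $Y$, the quadratic part of the energy is
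\begin{equation}
V^{(2)}=\|D\eta\|^2+\|D^T\xi-zB\eta\|^2-\re\int_0^L\!dy\,B\eta^2 .
\label{quad}
\end{equation}
At $z=0$ the massive fermions have the spectrum of $H$, while the real and imaginary
parts of $\eta$ have the spectra of $H\mp B$. The KK multiplets are therefore split by
$B$. If
\begin{equation}
\kappa\equiv\big\|H^{-1/2}BH^{-1/2}\big\|<1 ,
\label{kappa}
\end{equation}
both $H\mp B$ are positive definite. Then $Y$ is a strict local minimum of
$\int|F_X|^2dy$, which does not involve $X$, and the vacuum is stable for every $z$.

Now let $P$ satisfy \eqref{class}, with $v>0$. On a half line the equation $F=0$ has a
solution that starts at $-v$ and decays as $-1/(hy)$. On the interval it has none,
because $P(0)=0$ and $Y(L)=0$ would force $Y\equiv0$. SUSY is thus broken by the
compactification. The solution of \eqref{eom} that rises from $-v$ to $0$ is
\begin{equation}
\partial_yY=\sqrt{P^2+c^2},\qquad F=\sqrt{P^2+c^2}-P,\qquad
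L=\int_0^v\frac{d\rho}{\sqrt{P(\rho)^2+c^2}} .
\label{sol}
\end{equation}
The last integral decreases from infinity to zero as $c>0$ grows. It fixes $c$
uniquely, and $c\to0$ as $R\to\infty$.

If the coefficients of $P$ are non-negative, \eqref{sol} is the absolute minimum of
$V$. This follows from an argument of Bogomolny type. For any complex $Y$, put
$\rho=|Y|$ and $\varphi(\rho)=\sqrt{P(\rho)^2+c^2}-P(\rho)$. Since
$|F_X|\ge-\partial_y\rho-P(\rho)$ and $2\varphi P+\varphi^2=c^2$,
\begin{equation}
|F_X|^2\ge2\varphi|F_X|-\varphi^2\ge-2\varphi\,\partial_y\rho-c^2,
\qquad\text{so}\qquad V\ge2\int_0^v\varphi\,d\rho-c^2L ,
\end{equation}
and \eqref{sol} saturates the bound. For the other polynomials in \eqref{class}, local
stability at large $R$ will follow from \eqref{kappa}.

\section{Breaking zero mode supersymmetry}\label{s:break}

We now compute the one-loop potential of $A_0$ in any vacuum \eqref{eom} with
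$\kappa<1$. As a supersymmetric regulator we keep the zero mode, finitely many
eigenfunctions $\eta_n$ of $H$ and their partners $D\eta_n$, and we cut off the
Euclidean four-momentum $k$. The squared mass matrices are
\begin{equation}
\mathcal M_\nu^2=\begin{pmatrix}DD^T&-zDB\\-zBD^T&H+z^2B^2+\nu B\end{pmatrix},
\end{equation}
with $\nu=\pm1$ for the two sets of real scalars and $\nu=0$ for the fermions. Let
\begin{equation}
G=(k^2+H)^{-1},\qquad K=G^{1/2}BG^{1/2},
\end{equation}
so that $\|K\|\le\kappa$. We use $D^T(k^2+DD^T)^{-1}D=1-k^2G$ to eliminate the upper
block of $k^2+\mathcal M_\nu^2$. What remains is
\begin{equation}
G^{-1}+\nu B+z^2k^2BGB=G^{-1/2}\big(1+\nu K+z^2k^2K^2\big)G^{-1/2}.
\end{equation}
The factors that do not depend on $\nu$ cancel between bosons and fermions, and the
potential is
\begin{equation}
V_1(z)=\frac1{16\pi^2}\int k^3dk\,
\Tr\ln\left[1-\frac{K^2}{(1+|z|^2k^2K^2)^2}\right].
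\label{V1}
\end{equation}
This increases with $|z|$, so the vacuum sits at $A_0=0$, where the scalar has the
mass
\begin{equation}
\delta m_0^2=\frac1{8\pi^2V_0}\int_0^\infty k^5dk\,\Tr\frac{K^4}{1-K^2}.
\label{mass}
\end{equation}
For finitely many fields, \eqref{mass} is a case of equation (3.12) of \cite{CKST},
which extends \cite{Shih}.

The infinite tower does not spoil this formula. We have
\begin{equation}
\Tr\frac{K^4}{1-K^2}\le\frac{\|B\|_\infty^4}{1-\kappa^2}\Tr G^4,\qquad
\int_0^\infty k^5dk\,G^4=\tfrac16H^{-1},
\label{dom}
\end{equation}
and $\Tr H^{-1}$ is finite on an interval. The same bounds hold at every level of
truncation. Moreover, the derivative of the integrand of \eqref{V1} with respect to
$|z|^2$ is largest at $z=0$. By dominated convergence, both $\delta m_0^2$ and
$V_1(z)-V_1(0)$ have finite limits, however the two cutoffs are removed.

For type (ii) in \eqref{types} the same elimination can be done level by level. With
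$\Omega_n=k^2+n^2/R^2$, it gives
\begin{equation}
V_1(X)=\frac1{16\pi^2}\sum_{n\ge1}\int k^3dk\,
\ln\left[1-\frac{|P_0M'(X)|^2}{\big(\Omega_n+k^2|M(X)|^2/\Omega_n\big)^2}\right].
\end{equation}
This diverges linearly, with a coefficient proportional to $|M'(X)|^2$. The divergence
is independent of $X$ only if $M$ is at most linear, as we anticipated.

A simple example needs no source. Take $P=P_0+hY^2$ and $v=0$, with the vacuum $Y=0$.
Then $H=-\partial_y^2$, $B$ is constant and $\kappa=2|hP_0|R^2$. Each KK level is an
O'Raifeartaigh model \cite{OR}. For $\kappa<1$ we expand \eqref{mass} in $K^2$ and sum
over the tower, obtaining
\begin{equation}
\delta m_0^2=\frac{g_4^2}{2\pi^2R^2}\sum_{j\ge1}
\frac{\zeta(4j-2)\,\kappa^{2j}}{(2j-1)\,2j\,(2j+1)} .
\label{plain}
\end{equation}
This realizes the picture of \cite{GP} with the original boundary conditions, but the
coefficient still depends on the parameter $P_0$.

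The vacuum \eqref{sol} removes this dependence. Introduce a scale $\mu$ and a
dimensionless field $r$ by
\begin{equation}
c=\frac{2\mu^2}h,\qquad Y=-\frac\mu h\,r,\qquad 0\le r\le r_*=\frac{hv}\mu ,
\end{equation}
and define
\begin{equation}
\Pi(r)=\frac h{\mu^2}P\Big(\frac{\mu r}h\Big),\qquad w=\sqrt{\Pi^2+4},\qquad
f=w-\Pi,\qquad b=\frac{P''}h\,f .
\end{equation}
Then $\mu\,dy=-dr/w$, $F=\mu^2f/h$ and $B=\mu^2b$. With $k=\mu q$, equations
\eqref{sol} and \eqref{mass} become
\begin{equation}
\mu L=\int_0^{r_*}\frac{dr}w,\qquad V_0=\frac{\mu^3S}{h^2},\qquad
\delta m_0^2=\frac{h^2\mu^3I_\mu}{8\pi^2S},
\label{scaled}
\end{equation}
where
\begin{equation}
S=\int_0^{r_*}\frac{f^2dr}w,\qquad
I_\mu=\int_0^\infty q^5dq\,\Tr\frac{K^4}{1-K^2}.
\end{equation}

As $R\to\infty$ we have $\mu\to0$, so that $r_*\to\infty$, $\Pi\to r^2$ and
$P''/h\to2$. The source and the higher couplings disappear. The limiting profile is
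given by the lemniscatic sine $t(\tau)$, which is defined by
\begin{equation}
\dot t^{\,2}=1-t^4,\qquad t(0)=0,\qquad 0\le\tau\le\frac\varpi2=
\int_0^1\frac{dt}{\sqrt{1-t^4}},
\end{equation}
with $\dot t\ge0$ and $\tau=\mu y$. Using $\ddot t=-2t^3$, one checks that
$r=\dot t/t$ solves $\dot r=-w$, with $w=t^{-2}+t^2$ and $f=2t^2$. The same profile
occurs in the mean field theory of critical films, where its independence of the
surface field is familiar \cite{Krech}. Integrating
$\partial_\tau(t\dot t)=1-3t^4$ gives $\int t^4d\tau=\varpi/6$, and therefore
\begin{equation}
\mu L\to\frac\varpi2,\qquad S\to\frac{2\varpi}3 .
\label{limits}
\end{equation}
In units of $\mu^2$, the operators $H=-\partial_y^2+P'^2+P''\partial_yY$ and $B$ become
\begin{equation}
H_\infty=-\partial_\tau^2+\frac6{t^2}-2t^2,\qquad b_\infty=4t^2 .
\end{equation}
They contain no parameter. Let $\gamma_n(q)$ be the eigenvalues of the Dirichlet
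problem
\begin{equation}
\big(H_\infty+q^2\big)\phi=4\gamma\,t^2\phi,\qquad 0<\tau<\varpi/2 .
\label{spec}
\end{equation}
The limiting operator $K$ has eigenvalues $1/\gamma_n(q)$.

Because the limit is singular at $\tau=0$, one must check that the region near the
source leaves no trace in the loop. We do so in appendix~\ref{a:limit}, where we prove
that
\begin{equation}
\kappa\to\frac1{\gamma_1(0)},\qquad
I_\mu\to I\equiv\sum_{n\ge1}\int_0^\infty
\frac{q^5\,dq}{\gamma_n(q)^2\,[\gamma_n(q)^2-1]} .
\label{I}
\end{equation}
In appendix~\ref{a:bounds} we show that
\begin{equation}
\gamma_n(0)=n(4n+3),\qquad 1.05<I\le\frac{49\varpi^2}{243}<1.39 .
\label{bounds}
\end{equation}
In particular $\kappa\to1/7$, so the vacuum is stable at large $R$ for every $P$ in
\eqref{class}.

Inserting \eqref{limits} and \eqref{I} in \eqref{scaled} gives
$V_0\simeq\varpi^4/(12h^2L^3)$, which is the first formula in \eqref{main}, and the
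mass gap
\begin{equation}
\boxed{\;\delta m_0^2=C\left(\frac{g_4}R\right)^2[1+o(1)],\qquad
C=\frac{3\varpi^2I}{128\pi^4},\qquad
1.7\times10^{-3}<C<2.3\times10^{-3}.\;}
\label{final}
\end{equation}
As for any bulk coupling, $g_4^2=h^2/(\pi R)$ contains one power of the radius. For the
minimal choice $P=hY^2$, the profile $r=\dot t/t$ is exact at every radius, once it is
cut at $r=r_*$. Shortening the interval raises the eigenvalues, so $\kappa\le1/7$
always. In that case \eqref{final} requires only $hvR\gg1$, and it also describes a
strong source at fixed radius.

\section{Summary}\label{s:sum}

A bulk interaction can make the KK tower generate a finite mass gap for the zero mode,
but only if it has a special form. We classified the polynomial superpotentials that
can support a stable vacuum with broken SUSY, and found that the quartic operator of
\cite{GP} cannot. For $W=XP(Y)$ the one-loop mass is finite. When the bulk is massless,
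the cubic interaction screens the source. The vacuum energy and the gap then take the
universal values \eqref{main}, which involve only $R$ and $g_4$.

The result has a definite scope. The coefficient $C$ is fixed exactly by \eqref{spec}
and \eqref{I}, but we have bounded it rather than found a closed form. The condition
$P(0)=0$ is preserved by non-renormalization and is not enforced by a symmetry. Our
derivation holds at one loop with canonical kinetic terms, $h$ and $R$ being the
renormalized parameters. Beyond that we have only power counting: further loops cost
$g_4^2\propto1/R$, and a K\"ahler term $|X|^4/\Lambda^3$ contributes about
$1/(h^2\Lambda^3L^4)$ to $\delta m_0^2$, so both are expected to be smaller than
\eqref{final} by a power of $1/R$. Finally, a model with gravity would need a separate
mechanism to stabilize the radius.

\appendix

\section{Compactification of the quartic operator}\label{a:quartic}

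Insert $X=L^{-1/2}\big[X_0+\sqrt2\sum_nX_n\cos(ny/R)\big]$ in $\lambda X^4$, and let
$\lambda'=\lambda/L$. The average of $\cos^2(ny/R)\cos(2ny/R)$ is $1/4$, so
\begin{equation}
\int_0^L\!dy\,\lambda X^4=\lambda'\Big(X_0^4+6X_0^2X_n^2
+6\sqrt2\,X_0X_n^2X_{2n}+\dots\Big).
\end{equation}
Two auxiliary fields contribute to the scalar coupling $|A_0|^2|A_n|^4$. That of $X_0$
gives $|12\lambda'A_0A_n^2|^2$, and that of $X_{2n}$ gives
$|6\sqrt2\lambda'A_0A_n^2|^2$. The total coefficient is $(144+72)|\lambda'|^2$, in
agreement with the value $216$ found in components in \cite{GP}. The superfield
Lagrangian written there omits the vertex $X_0X_n^2X_{2n}$, and the remainder
$72|\lambda'|^2|A_0|^2|A_n|^4$ is taken to break SUSY. This remainder is exactly the
$F$-term of $X_{2n}$.

\section{The large radius limit}\label{a:limit}

By \eqref{eom}, $D=F^{-1}\partial_yF$ as an operator. With $\sigma(y)=\int_0^yF^2$, the
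solutions of $H\phi=0$ that vanish at the two ends are $\sigma/F$ and
$(V_0-\sigma)/F$. Their Wronskian has modulus $V_0$, so
\begin{equation}
H^{-1}(y,y')=\frac{\sigma(y_<)\,[V_0-\sigma(y_>)]}{V_0\,F(y)F(y')} .
\label{green}
\end{equation}
Change variable to $r$. On $L^2(dr)$ the positive operator $T=\mu^2H^{-1}$ has the
kernel
\begin{equation}
T(r,r')=\frac{\Sigma(r_>)\,[S-\Sigma(r_<)]}{S\,f(r)f(r')\sqrt{w(r)w(r')}},\qquad
\Sigma(r)=\int_r^{r_*}\frac{f^2dr}w .
\end{equation}
We extend $T$ and $b$ by zero beyond $r_*$, so that all the operators act on
$L^2(0,\infty)$.

By \eqref{class}, $P(\rho)/\rho^2$ lies between two positive constants on $(0,v]$, and
$P''$ is bounded there. Hence $w$ and $1/f=(w+\Pi)/4$ lie between constant multiples of
$1+r^2$, uniformly in $\mu$. With constants independent of $\mu$, it follows that
\begin{equation}
|b|\lesssim(1+r)^{-2},\qquad \Sigma\lesssim(1+r)^{-5},\qquad
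T(r,r)\lesssim(1+r)^{-3}.
\end{equation}
Positivity also gives $|T(r,r')|^2\le T(r,r)T(r',r')$. As $\mu\to0$, the functions $w$,
$f$ and $b$ converge uniformly on bounded sets. Dominated convergence now proves
\eqref{limits}, and shows that $T\to H_\infty^{-1}$ in Hilbert-Schmidt norm and
$\Tr T\to\Tr H_\infty^{-1}$. The decay of $b$ shows that $b\to b_\infty$ uniformly.

It follows that $\kappa=\|T^{1/2}bT^{1/2}\|$ tends to $1/\gamma_1(0)$, which is less
than one by appendix~\ref{a:bounds}. For each $q$, the rescaled resolvent
$G=T(1+q^2T)^{-1}$ converges in Hilbert-Schmidt norm. Hence so does $bG$, and
\begin{equation}
\Tr\frac{K^4}{1-K^2}=\Tr\frac{(bG)^4}{1-(bG)^2}
\end{equation}
converges for each $q$. By \eqref{dom}, the integrand of $I_\mu$ is at most a fixed
multiple of $q^5\Tr G^4$. This majorant converges pointwise, and its integral
$\frac16\Tr T$ converges to the integral of its limit. The generalized dominated
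convergence theorem then gives $I_\mu\to I$.

\section{Bounds on the coefficient}\label{a:bounds}

For real $\ell\ge3$ let $\mathcal D_\ell=-\partial_\tau^2+\ell(\ell-1)/t^2$, with
Dirichlet conditions on $(0,\varpi/2)$. Direct differentiation gives
\begin{equation}
t^{-2}\mathcal D_\ell\big(\dot t\,t^j\big)=(j+2)(j+3)\,\dot t\,t^j
+\big[\ell(\ell-1)-j(j-1)\big]\,\dot t\,t^{j-4}.
\end{equation}
The functions $\dot t\,t^j$ with $j=\ell,\ell+4,\dots$ obey both boundary conditions.
They span a dense subspace of $L^2(t^2d\tau)$, by the Weierstrass theorem in the
variable $t^4$. The symmetric operator $t^{-2}\mathcal D_\ell$ is triangular on them,
so its spectrum is
\begin{equation}
(\ell+4n-2)(\ell+4n-1),\qquad n=1,2,\dots
\label{tri}
\end{equation}
Since $H_\infty=\mathcal D_3-2t^2$, we obtain $4\gamma_n(0)=(4n+1)(4n+2)-2$. This is
the first statement in \eqref{bounds}.

For the upper bound, $\|K\|\le1/7$ gives $I\le\frac{49}{48}\int q^5dq\,\Tr K^4$. The
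Lieb-Thirring trace inequality \cite{LT} states that
$\Tr(G^{1/2}bG^{1/2})^4\le\Tr(G^2b^4G^2)$ for positive operators $G$ and $b$. We apply
it with $b_\infty=2f$, and use \eqref{dom} and \eqref{green}. Since
$d\Sigma=f^2d\tau$,
\begin{equation}
\int_0^\infty q^5dq\,\Tr K^4\le\frac16\int b_\infty^4H_\infty^{-1}(\tau,\tau)\,d\tau
=\frac{16}6\int_0^S\frac{\Sigma(S-\Sigma)}S\,d\Sigma
=\frac{4S^2}9=\frac{16\varpi^2}{81}.
\end{equation}
Therefore $I\le49\varpi^2/243$.

For the lower bound, $1\le(t^2+t^{-2})/2$ implies
\begin{equation}
H_\infty+q^2\le\mathcal D_\ell+\big(q^2/2-2\big)t^2,\qquad \ell(\ell-1)=6+q^2/2 .
\end{equation}
Put $\ell=3+x$, so that $q^2=2x(x+5)$. The min-max principle and \eqref{tri} give
\begin{equation}
2\gamma_n(q)\le Q_n(x)\equiv x^2+(4n+4)x+2n(4n+3).
\end{equation}
Also $q^5dq=4N(x)\,dx$, with $N=x^2(x+5)^2(2x+5)$. Hence $I\ge\sum_nI_n$, where
$I_n=64\int_0^\infty N\,Q_n^{-4}dx$. These integrals can be bounded using
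\begin{equation}
J(a)\equiv64\int_0^\infty\frac{N\,dx}{(x+a)^8}
=\frac{64}{21}\left(\frac1{a^2}+\frac5{a^3}+\frac{15}{a^4}+\frac{25}{a^5}\right).
\end{equation}
For $n=1$ we have $Q_1=(x+4)^2-2$, so $Q_1^{-4}\ge(x+4)^{-8}+8(x+4)^{-10}$ and
\begin{equation}
I_1\ge J(4)+\tfrac19J''(4)>0.681+0.068 .
\end{equation}
For $n\ge2$ we have $Q_n\le(x+a_n)^2$, with $a_n^2=2n(4n+3)\le8n(n+1)$. Thus
\begin{equation}
I_2\ge J(\sqrt{44})>0.151,\qquad I_3\ge J(\sqrt{90})>0.058,\qquad
\sum_{n\ge4}I_n\ge\frac8{21}\sum_{n\ge4}\frac1{n(n+1)}=\frac2{21}.
\end{equation}
The sum exceeds $1.05$, which completes the proof of \eqref{bounds}.

\end{document}
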